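# Rare event asymptotics for the random minimum spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of the complete graph on $n$ vertices independent uniform or exponential weights. By a theorem of Frieze, the weight of the minimum spanning tree converges to $\zeta(3)$. Deviations from this value are known to have probability $e^{-\Theta(n)}$. We determine the exponent by proving a Large Deviation Principle (LDP) whose rate function is computed from a second order differential equation. The starting point is Prim's algorithm, which yields an exploration process with independent increments. A change of variables expresses exponential moments of the tree weight through a continuous functional of this process. The path LDP then leads to a calculus of variations problem, whose unique optimizer we construct from the Euler–Lagrange equation. The result covers every weight distribution that is supported on an interval and has positive finite density at the origin. We give a necessary and sufficient condition for the rate function to be universal, and we identify the rate function when the condition fails.

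## 1. Introduction

The typical behavior of many optimization problems on randomly weighted complete graphs is known in detail. Much less is known about their rare events. For unweighted sparse graphs, Bhamidi, Budhiraja, Dupuis and Wu [2] obtained exact exponents in three steps: they encoded the graph by an exploration process, proved an LDP for its paths, and solved the resulting calculus of variations problem. They treated component degree distributions in the configuration model. Puhalskii [16] had earlier used a process approach for Erdős–Rényi graphs. Here we apply this strategy to an optimization problem.

Let $L_n$ be the weight of the minimum spanning tree (MST) of the complete graph with independent weights that are uniform on $[0,1]$ or exponential with mean one. Frieze [8] proved that $L_n\to\zeta(3)$ in probability, and Steele [18] weakened the assumptions on the weights. Janson [9] proved a central limit theorem, with limiting variance
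$$\sigma^2\doteq 6\zeta(4)-4\zeta(3)$$
(see [10] for this form of the constant). Corrections to the mean were found in [5].

For large deviations only the order of the exponent has been known. For uniform weights, exponential upper bounds are given in [14], and both tails have logarithm of order $-n$; see Flaxman [7]. The rate function was recently studied by simulation in [19]. LDPs for the components of an Erdős–Rényi graph [1, 15, 16] concern a single edge density, whereas $L_n$ depends on all densities jointly. LDPs for neighborhood distributions, in the spirit of [3], suggest a route to truncated versions of $L_n$, but they lead to optimization over laws of rooted trees. To our knowledge the rate function of $L_n$ has not been identified before.

We prove (Theorems 2.2 and 2.3) that
$$P(L_n\approx z)\approx e^{-nI(z)},\qquad I(z)=\sup_{\theta<1/2}\{\theta z-\Lambda(\theta)\},$$
where
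$$\Lambda(\theta)=\int_0^1\Big[\log A_\theta'(x)-\frac{x}{\theta}\log\Big(1+\frac{\theta A_\theta(x)}{x}\Big)\Big]dx$$
and $A_\theta$ solves
$$(x+\theta A)A''=x(A')^2,\qquad A(0)=0,\qquad A'(1-)=\infty. \tag{1.1}$$
Expanding $I$ at its zero recovers both $\zeta(3)$ and $\sigma^2$. For a weight distribution $F$ with density one at the origin and interval support, the rate function equals $I$ exactly when $1-F(u)\le e^{-u/2}$ for all $u$. Otherwise, beyond a critical value, it is cheaper to make a bounded number of vertices very expensive to reach.

### 1.1 Proof techniques and overview of contributions

Three difficulties arise in carrying out the program of [2] for the MST.

First, one exploration has to describe all edge densities at once. Broutin and Marckert [4] observed that Prim's algorithm does this. We show that a simple statistic of the algorithm evolves as the order statistics of an exponential sample (Proposition 2.6). This representation is related to Sellke's construction [17] and to the encodings of the multiplicative coalescent by Limic [11] and by Martin and Ráth [13]. Since the driving noise is explicit, Sanov's theorem can take the place of the variational representation for Poisson random measures used in [2].

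Second, $L_n$ is not a continuous function of the rescaled exploration path, because individual edge weights depend on its microscopic fluctuations. The contraction principle therefore does not apply. The main new observation is that the combinatorial factor in the joint density of the Prim weights depends only on their relative order. An exponential tilt of the weights can then be absorbed by an increasing change of variables. What remains is a functional that counts disconnected pairs of vertices, and this functional is continuous. This gives the Laplace asymptotics for the whole collection of tree weights (Theorem 2.7).

Third, the resulting control problem is nonlocal. A rearrangement reduces it to paths with a single macroscopic component, on which it is local. As in [2], we then construct a candidate from the Euler–Lagrange equation and verify it by convexity. Here the convexity appears in the variable $\log A$.

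### 1.2 Organization of the paper

Section 2 contains the assumptions and results. Section 3 identifies the law of the exploration process, and Section 4 proves the Laplace asymptotics. Section 5 introduces the optimizer and states four lemmas about it. These are used in Section 6 to prove Theorems 2.2 and 2.3, and are proved in Section 7. Section 8 derives the asymptotics of $I$.

### 1.3 Notation

We write $\doteq$ for definitions, $\mathbb R_+\doteq[0,\infty)$ and $u^+\doteq\max(u,0)$. Lebesgue measure is denoted by $\mathrm{Leb}$. All LDPs have speed $n$, and a rate function is *good* if its sublevel sets are compact. The constant $C$ may change from line to line. We use the theorems of Sanov, Varadhan and Gärtner–Ellis as given in [6, Theorems 6.2.10, 4.3.1 and 2.3.6].

## 2. Assumptions and Results

### 2.1 The model and assumptions

The edges of the complete graph on $\{1,\dots,n\}$ carry independent weights with distribution function $F$, and $L_n$ is the least weight of a spanning tree.

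**Assumption 2.1.** The support of $F$ is an interval in $\mathbb R_+$, and $F(u)/u\to1$ as $u\downarrow0$.

Any other positive finite value of the limit reduces to this one by scaling. No moment condition is imposed. Define
$$\rho(s)\doteq\inf\{u\ge0:F(u)\ge1-e^{-s}\}.$$
Then $\rho$ is continuous and nondecreasing, and $\rho(s)/s\to1$ as $s\downarrow0$. We realize the weights as $\rho(\omega_e)$, where the $\omega_e$ are independent mean one exponentials. The MST for $(\omega_e)$ is also an MST for $(\rho(\omega_e))$.

### 2.2 Large deviation asymptotics for the tree weight

For continuous $\varphi:\mathbb R_+\to\mathbb R$ let $a_\varphi(u)\doteq\int_0^ue^{\varphi(v)}dv$. Let $t_\varphi$ be its inverse, with $t_\varphi(\lambda)\doteq\infty$ for $\lambda\ge a_\varphi(\infty)$. Set
$$J_\varphi(A)\doteq\int_0^1\big[\log A'(x)-x\,t_\varphi(A(x)/x)\big]dx. \tag{2.1}$$
Let $\mathcal K$ be the set of convex, strictly increasing functions $A:[0,1)\to\mathbb R_+$ such that $A(0)=0$ and both $A$ and $\log A'$ are integrable.

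When $\varphi(u)=\theta u$ we write $a_\theta,t_\theta,J_\theta$. Thus $t_0(\lambda)=\lambda$, and $t_\theta(\lambda)=\theta^{-1}\log(1+\theta\lambda)$ if $\theta\ne0$ and $1+\theta\lambda>0$. Define
$$\Lambda(\theta)\doteq\sup_{A\in\mathcal K}J_\theta(A)\quad(\theta<1/2),\qquad I(z)\doteq\sup_{\theta<1/2}\{\theta z-\Lambda(\theta)\}.$$

**Theorem 2.2.**

(i) *For each $\theta<1/2$, the supremum defining $\Lambda(\theta)$ is finite and is attained at a unique $A_\theta\in\mathcal K$. This function solves (1.1) and is given by Construction 1 in Section 5.*

(ii) *The function $\Lambda$ is convex and continuously differentiable, and $\Lambda'$ maps $(-\infty,1/2)$ onto $(0,\infty)$. Moreover $\Lambda(0)=0$, $\Lambda'(0)=\zeta(3)$, and*
$$\theta\Lambda'(\theta)=\int_0^1x\,t_\theta(A_\theta(x)/x)\,dx-1. \tag{2.2}$$

(iii) *For mean one exponential weights, $n^{-1}\log Ee^{\theta nL_n}\to\Lambda(\theta)$ for every $\theta<1/2$.*

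Thus the graph of $I$ on $(0,\infty)$ is the curve $\theta\mapsto(\Lambda'(\theta),\theta\Lambda'(\theta)-\Lambda(\theta))$, and both coordinates are computed from $A_\theta$.

For $z\ge0$ define
$$K(z)\doteq\inf\Big\{\sum_js_j:\ \sum_j\rho(s_j)=z\Big\},$$
where the infimum is over finite families of positive numbers. Since $\rho$ is continuous, the constraint may be replaced by $\sum_j\rho(s_j)\ge z$. The function $K$ is nondecreasing and subadditive with $K(z)\le z$, so it is continuous. It tends to infinity because $\rho(s)/s$ is bounded on bounded sets.

**Theorem 2.3.** *Under Assumption 2.1, $\{L_n\}$ satisfies the LDP on $\mathbb R$ with good rate function*
$$I_F(z)\doteq\inf_{u\ge0}\{I(z-u)+K(u)\}.$$

**Proposition 2.4.** *The function $I$ is finite exactly on $(0,\infty)$, and*

(a) $I(z)=-\log z-1+o(1)$ *as* $z\downarrow0$;

(b) $I(\zeta(3)+z)=(1+o(1))\,z^2/(2\sigma^2)$ *as* $z\to0$;

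(c) $I(z)=z/2-1/2-\log2+o(1)$ *as* $z\to\infty$.

**Corollary 2.5 (Universality).** *Suppose Assumption 2.1 holds. If $1-F(u)\le e^{-u/2}$ for all $u\ge0$, then $I_F=I$. This covers uniform and exponential weights. Otherwise there is $z_c\in(\zeta(3),\infty)$ such that $I_F(z)=I(z)$ for $z\le z_c$ and $I_F(z)<I(z)$ for $z>z_c$.*

*Proof.* By definition, $I(z)\le I(z-u)+u/2$ for $u\ge0$. Let $s_0\in(0,\infty]$ be maximal such that $\rho(s)\le2s$ on $[0,s_0)$. Then $K(u)\ge\min(u/2,s_0)$, so
$$\min(I,s_0)\le I_F\le I.$$
The tail condition says exactly that $s_0=\infty$, which proves the first claim.

Now suppose $\rho(s)>2s$ for some $s$. By Proposition 2.4(c), for large integers $j$,
$$I_F(\zeta(3)+j\rho(s))\le js<I(\zeta(3)+j\rho(s)).$$
The set $\{I_F<I\}$ is the union over $u>0$ of the sets $\{z>u:I(z)-I(z-u)>K(u)\}$. By convexity, each of these is empty or an open right half-line. The union is nonempty, and it misses the neighborhood $\{I<s_0\}$ of $\zeta(3)$. ∎

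### 2.3 The exploration process

Run Prim's algorithm with the weights $n\omega_e$, starting from $v_1=1$. Given $v_1,\dots,v_k$, let $W_k$ be the least weight of an edge leaving this set, and let $v_{k+1}$ be its outer endpoint. The selected edges form the MST, so
$$L_n=\sum_{k=1}^{n-1}\rho(W_k/n). \tag{2.3}$$
For $w\in(0,\infty)^{n-1}$ and $1\le j\le k\le n-1$, put $w_{j,k}\doteq\max(w_j,\dots,w_k)$ and $w_{k,k-1}\doteq0$. Define
$$X_0(w)\doteq0,\qquad X_k(w)\doteq\sum_{j=1}^kw_{j,k},\qquad A^w(x)\doteq\frac1nX_{\lfloor nx\rfloor}(w),\quad x\in[0,1).$$
The *exploration process* is $A^n\doteq A^W$.

**Proposition 2.6.** *The variables $X_k(W)/n$, $1\le k\le n-1$, are distributed as the order statistics of $n-1$ independent mean one exponentials. Furthermore, for every $w$,*
$$w_k=\min_{0\le j<k}\frac{X_k(w)-X_j(w)}{k-j}. \tag{2.4}$$

### 2.4 LDP and Laplace asymptotics for the exploration process

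Let $\mathcal A$ be the set of nondecreasing functions $A:[0,1)\to\mathbb R_+$ that vanish at $0$ and are right continuous on $(0,1)$. Identify $A$ with the image $\nu_A$ of Lebesgue measure under $A$. Weak convergence of these measures corresponds to convergence at the continuity points of the limit function. We give $\mathcal A$ this topology.

Let $R(A)$ be the relative entropy of $\nu_A$ with respect to the mean one exponential law. Suppose $\nu_A$ has a density $f$. Differentiating the identity $\nu_A([0,A(x)])=x$ gives $f(A(x))A'(x)=1$ for a.e. $x$. Hence
$$R(A)=\int_0^1[A(x)-\log A'(x)]\,dx. \tag{2.5}$$
If $R(A)<\infty$, then $\nu_A$ has a density and, by the entropy inequality, a finite mean. In that case $A$ is strictly increasing, and both $A$ and $\log A'$ are integrable. Formula (2.5) also applies to every $A\in\mathcal K$.

**Theorem 2.7.**

(i) *The sequence $\{A^n\}$ satisfies the LDP in $\mathcal A$ with good rate function $R$.*

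(ii) *If $\varphi:\mathbb R_+\to\mathbb R$ is continuous and constant outside a bounded set, then*
$$\lim_{n\to\infty}\frac1n\log E\exp\Big\{\sum_{k=1}^{n-1}\varphi(W_k)\Big\}=\sup_{A\in\mathcal K}J_\varphi(A).$$

## 3. Representation of the Exploration Process

Let $M_k(w)\doteq\#\{1\le j\le k:w_{j,k-1}<w_k\}$. This number depends only on the relative order of the coordinates of $w$.

**Lemma 3.1.** *The vector $W$ has density*
$$\frac{(n-1)!}{n^{n-1}}\prod_{k=1}^{n-1}M_k(w)\,\exp\Big\{-\frac1n\sum_{1\le j\le k\le n-1}w_{j,k}\Big\}. \tag{3.1}$$

*Proof.* Fix one of the $(n-1)!$ orderings $v_2,\dots,v_n$, indices $j_k\le k$, and distinct values $w_k$. Give the edge $\{v_{j_k},v_{k+1}\}$ the weight $w_k$.

For $j\le k$, the edge $\{v_j,v_{k+1}\}$ leaves the explored set exactly at steps $j,\dots,k$. Up to ties, the algorithm therefore selects the prescribed edges in the prescribed order if and only if the following hold for every $k$:

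- $w_k>w_{j_k,k-1}$;
- for each $j\le k$ with $j\ne j_k$, the weight of $\{v_j,v_{k+1}\}$ exceeds $w_{j,k}$.

The first condition leaves $M_k(w)$ choices for $j_k$. The selected edge contributes the density $n^{-1}e^{-w_k/n}$, and $w_k=w_{j_k,k}$. Each other edge contributes the probability $e^{-w_{j,k}/n}$. Multiplying these factors gives (3.1). ∎

*Proof of Proposition 2.6.* We have
$$\xi_k\doteq X_k(w)-X_{k-1}(w)=\sum_{j=1}^k(w_k-w_{j,k-1})^+.$$
For fixed $w_1,\dots,w_{k-1}$, this is an increasing piecewise linear bijection of $(0,\infty)$ in the variable $w_k$, with derivative $M_k(w)$. Thus $w\mapsto\xi$ is a triangular bijection of $(0,\infty)^{n-1}$ with Jacobian $\prod_kM_k(w)$.

Since $\sum_{j\le k}w_{j,k}=\sum_kX_k=\sum_k(n-k)\xi_k$, the image of (3.1) under this map is
$$\prod_{k=1}^{n-1}\frac{n-k}{n}e^{-(n-k)\xi_k/n}.$$
So the variables $\xi_k/n$ are independent exponentials with rates $n-k$. This is the law of the spacings of an exponential sample of size $n-1$.

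To prove (2.4), note that for $j<k$,
$$X_k-X_j\ge\sum_{i=j+1}^kw_{i,k}\ge(k-j)w_k.$$
Let $j$ be the last index before $k$ with $w_j>w_k$, or $j=0$ if there is none. Then $w_{i,k}=w_{i,j}$ for $i\le j$, and $w_{i,k}=w_k$ for $i>j$. For this $j$, both inequalities are equalities. ∎

*Proof of Theorem 2.7(i).* By Proposition 2.6, $\nu_{A^n}$ is within total variation distance $1/n$ of the empirical measure of $n-1$ independent exponentials. The claim follows from Sanov's theorem. ∎

## 4. Laplace Asymptotics

For $A\in\mathcal A$ and $\lambda>0$ define
$$S^A_\lambda(x)\doteq\sup_{0\le u\le x}\{A(u)-\lambda u\},$$
$$D_A(\lambda)\doteq\mathrm{Leb}\{(u,x):0<u<x<1,\ S^A_\lambda(u)<S^A_\lambda(x)\}.$$
By (2.4), $w_k>\lambda$ if and only if the sequence $X_i(w)-\lambda i$ has a strict record at $i=k$. The running maximum of this sequence at time $\lfloor nx\rfloor$ is $nS^{A^w}_\lambda(x)$. Consequently
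$$D_{A^w}(\lambda)=\frac{\#\{(j,k):j\le k,\ w_{j,k}>\lambda\}}{n^2},\qquad\int_0^\infty D_{A^w}\,d\lambda=\int_0^1A^w\,dx. \tag{4.1}$$

**Lemma 4.1.** *If $A_n\to A$ in $\mathcal A$, then $D_{A_n}(\lambda)\to D_A(\lambda)$ for all but countably many $\lambda$.*

*Proof.* Let $x\in(0,1)$ be a continuity point of $A$. Choose a partition $0=u_0<\dots<u_l=x$ of mesh at most $\delta$ whose nonzero points are continuity points of $A$. Every $B\in\mathcal A$ satisfies
$$0\le S^B_\lambda(x)-\max_i\{B(u_i)-\lambda u_i\}\le\lambda\delta.$$
Hence $S^{A_n}_\lambda(x)\to S^A_\lambda(x)$. Fatou's lemma then gives $D_A(\lambda)\le\liminf_nD_{A_n}(\lambda)$.

Now let $0<\lambda'<\lambda$ and $\delta<u<x$. If $S^{A_n}_\lambda(u)<S^{A_n}_\lambda(x)$, there is $y\in(u,x]$ with $A_n(y)-\lambda y>A_n(v)-\lambda v$ for all $v\le u$. Therefore
$$S^{A_n}_{\lambda'}(x)\ge S^{A_n}_{\lambda'}(u-\delta)+(\lambda-\lambda')\delta.$$
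For a.e. $(u,x)$, if this holds for infinitely many $n$, then $S^A_{\lambda'}(u-\delta)<S^A_{\lambda'}(x)$. The reverse Fatou lemma gives $\limsup_nD_{A_n}(\lambda)\le\delta+D_A(\lambda')$.

Let $\delta\downarrow0$. The choice $A_n\equiv A$ shows that $D_A$ is nonincreasing, and the two bounds give convergence at each of its continuity points. ∎

For $A\in\mathcal K$ we have $S^A_\lambda(x)=(A(x)-\lambda x)^+$, and this function is strictly increasing where it is positive. Hence
$$D_A(\lambda)=\int_0^1x\,1_{\{A(x)>\lambda x\}}\,dx,\qquad A\in\mathcal K. \tag{4.2}$$

**Lemma 4.2.** *Suppose $R(A)<\infty$. Then $\int_0^\infty D_A\,d\lambda\le\int_0^1A\,dx$. Moreover, there is $A^*\in\mathcal K$ with $\int_0^1\log (A^*)'=\int_0^1\log A'$ and $D_{A^*}\le D_A$.*

*Proof.* Since $A$ is strictly increasing, the bijection of Section 3 shows that $x\mapsto A(\lfloor nx\rfloor/n)$ has the form $A^w$. These functions are at most $A$ and converge to $A$. The first claim follows from (4.1), Lemma 4.1 and Fatou's lemma.

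Let $A^*(0)=0$, and let $(A^*)'$ be the nondecreasing rearrangement of $A'$. Interpret $A^*(1)$ as a limit. For every measurable $E\subset(0,1)$,
$$A^*(\mathrm{Leb}(E))\le\int_EA'. \tag{4.3}$$
In particular $A^*\le A$, so $A^*\in\mathcal K$. The integral of the logarithm of the derivative is unchanged.

Fix $\lambda$, and let $(u_i,v_i)$ be the maximal open intervals on which $S^A_\lambda$ is constant. Then
$$D_A(\lambda)=\tfrac12\Big(1-\sum_i(v_i-u_i)^2\Big).$$
Let $c_i$ be the value of $S^A_\lambda$ on $(u_i,v_i)$. Clearly $A(v_i-)-\lambda v_i\le c_i$.

We claim that $A(u_i+)-\lambda u_i\ge c_i$. If $u_i=0$, then $c_i=A(0+)$. If $u_i>0$, take $u<u_i<v<v_i$. Since $S^A_\lambda(u)<c_i=S^A_\lambda(v)$, we have $A(v)-\lambda u\ge c_i$. Letting $u,v\to u_i$ proves the claim.

It follows that $\int_{u_i}^{v_i}A'\le\lambda(v_i-u_i)$. With $l\doteq\sum_i(v_i-u_i)$, inequality (4.3) gives $A^*(l)\le\lambda l$. By convexity, $A^*(x)\le\lambda x$ for all $x\le l$. Now (4.2) yields
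$$D_{A^*}(\lambda)\le\tfrac12(1-l^2)\le D_A(\lambda).\qquad∎$$

*Proof of Theorem 2.7(ii).* Adding a constant $c$ to $\varphi$ adds $c$ to both sides; on the right, replace $A$ by $e^cA$. We may therefore assume that $\varphi$ has compact support. Then $t\doteq t_\varphi$ is an increasing $C^1$ bijection of $\mathbb R_+$, and $1-t'$ is bounded with compact support.

Integrate $e^{\sum\varphi(w_k)}$ against (3.1) and substitute $w_k=t(\tilde w_k)$. We have $e^{\varphi(w_k)}dw_k=d\tilde w_k$, $M_k(w)=M_k(\tilde w)$ and $w_{j,k}=t(\tilde w_{j,k})$. Using (3.1) again and then (4.1), we obtain the exact identity
$$Ee^{\sum_k\varphi(W_k)}=E\exp\Big\{\frac1n\sum_{j\le k}\big[W_{j,k}-t(W_{j,k})\big]\Big\}=Ee^{n\Phi(A^n)},$$
where
$$\Phi(A)\doteq\int_0^\infty(1-t'(\lambda))D_A(\lambda)\,d\lambda.$$
By Lemma 4.1, $\Phi$ is bounded and continuous. By Varadhan's theorem, the required limit is $\sup_{\mathcal A}(\Phi-R)$.

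On $\mathcal K$, formulas (2.5) and (4.2) give $\Phi-R=J_\varphi$. For any $A$ with $R(A)<\infty$, Lemma 4.2 and $t'>0$ give
$$\Phi(A)-R(A)\le\int_0^1\log A'\,dx-\int_0^\infty t'D_A\,d\lambda\le J_\varphi(A^*).$$
The two suprema are therefore equal. ∎

## 5. Calculus of Variations Problem

Equation (1.1) is the Euler–Lagrange equation of $J_\theta$. We use $s=\log(A'(x)/A'(0))$ as the independent variable and $c=1/A'(0)$ as a shooting parameter. The lemmas of this section are proved in Section 7.

Let $\mathcal D\doteq\{(\theta,c):\theta<1/2,\ c>0,\ c+\theta>0\}$. For $(\theta,c)\in\mathcal D$ we seek a continuous function $q:\mathbb R_+\to(0,\infty)$ such that, for $s>0$,
$$q(s)=1+\theta\frac{r(s)}{x(s)},\qquad r(s)\doteq\int_0^sq(u)\,du,\qquad x(s)\doteq c\int_0^se^{-u}q(u)\,du. \tag{5.1}$$
Given such a function, define
$$p(s)\doteq ce^{-s},\qquad\tau\doteq t_\theta(r/x),\qquad b\doteq\frac{r}{xq}.$$
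Thus $q=e^{\theta\tau}$ and $b=a_\theta(\tau)/a_\theta'(\tau)$.

**Lemma 5.1.** *Equation (5.1) has a unique solution. It depends continuously on $(\theta,c)$, uniformly for bounded $s$. There are constants $C,\delta>0$, locally uniform in $(\theta,c)$, such that*
$$\tau(s)\le C(1+s),\qquad q(s)+r(s)\le Ce^{(1-\delta)s}. \tag{5.2}$$
*For each $\theta<1/2$ there is $c$ with $x(\infty)=1$, and every such $c$ lies in $[1/2-\theta,\ 2+e|\theta|]$.*

**Construction 1.** Given $\theta<1/2$, choose $c$ with $x(\infty)=1$. Define $A_\theta$ on $[0,1)$ by $A_\theta(x(s))\doteq r(s)$. We also regard $p$, $\tau$ and $b$ as functions of $x\in(0,1)$.

For $\theta=0$ this gives $c=1$ and $A_0(x)=-\log(1-x)$. Then $\tau(x)=-x^{-1}\log(1-x)$ is the mean degree at which the Erdős–Rényi giant component has density $x$.

We prove optimality in a class larger than $\mathcal K$. Let $\mathcal B$ consist of the nondecreasing, locally absolutely continuous functions $B:(0,1)\to(0,\infty)$ such that $\log B'$ is integrable and $B(x)\le C(1-x)^{-C}$ for some $C$. Note that $\mathcal K\subset\mathcal B$.

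**Lemma 5.2.** *The function $A_\theta$ belongs to $\mathcal K$ and solves (1.1), and $J_\theta(A_\theta)$ is finite. For every $B\in\mathcal B$,*
$$\int_0^1(\log B'-\log A_\theta')\,dx\le\int_0^1xb\,\log\frac{B}{A_\theta}\,dx. \tag{5.3}$$
*Moreover $J_\theta(B)\le J_\theta(A_\theta)$, with equality only if $B=A_\theta$.*

**Lemma 5.3.** *The assertions of Theorem 2.2(ii) hold, and $\Lambda(\theta)+\log|\theta|\to0$ as $\theta\to-\infty$.*

For $T\in(0,\infty)$, let $\Lambda_T(\theta)\doteq\sup_{\mathcal K}J_\varphi$ with $\varphi(u)=\theta(u\wedge T)$.

**Lemma 5.4.** *We have $\Lambda_T\le\Lambda$ on $[0,1/2)$ and $\Lambda_T\ge\Lambda$ on $(-\infty,0]$. For every $\theta<1/2$, $\Lambda_T(\theta)\to\Lambda(\theta)$ as $T\to\infty$.*

## 6. Proof of Theorems 2.2 and 2.3

Parts (i) and (ii) of Theorem 2.2 follow from Lemmas 5.1–5.3. To prove part (iii) we remove the truncation.

Let $G_n(T)$ be the graph formed by the edges with $n\omega_e\le T$. Let $\kappa(T)$ be its number of components, and let $\mathcal F_T$ be the history of this graph process up to time $T$. By Kruskal's algorithm,
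$$\#\{k:W_k>T\}=\kappa(T)-1.$$

**Lemma 6.1.** *Given $\mathcal F_T$, the sum $\sum_k(W_k-T)^+$ is stochastically dominated by a sum of $\kappa(T)-1$ independent exponentials of rate $1-\kappa(T)/(2n)\ge1/2$.*

*Proof.* The sum equals $\int_T^\infty(\kappa(u)-1)\,du$. A graph with $j+1$ components has at least $\binom n2-\binom{n-j}2$ pairs of vertices in different components. Its next merger therefore occurs at rate at least $j(1-(j+1)/(2n))$. The waiting time for this merger enters the integral with the factor $j$. Conditioning successively on the mergers proves the claim. ∎

**Lemma 6.2.** *Let $T_n\in(0,\infty]$ tend to infinity. For every $\theta<1/2$,*
$$\frac1n\log E\exp\Big\{\theta\sum_k(W_k\wedge T_n)\Big\}\to\Lambda(\theta).$$

*Proof.* Fix $T$, and put $Y_T\doteq\sum_k(W_k\wedge T)$ and $\gamma\doteq-\log(1-2\theta)$. Note that $\kappa(T)-1\le Y_T/T$. If $\theta\ge0$ and $T_n\ge T$, Lemma 6.1 gives
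$$Ee^{\theta Y_T}\le Ee^{\theta Y_{T_n}}\le Ee^{\theta Y_T+\gamma(\kappa(T)-1)}\le Ee^{(\theta+\gamma/T)Y_T}.$$
If $\theta<0$, all three inequalities are reversed.

By Theorem 2.7(ii) and Lemma 5.4, for large $T$ every limit point of the sequence in question lies between $\Lambda_T(\theta)$ and $\Lambda(\theta+\gamma/T)$. Both quantities tend to $\Lambda(\theta)$ as $T\to\infty$. ∎

Taking $T_n=\infty$ proves Theorem 2.2(iii).

### 6.1 Completing the proof of Theorem 2.3

Define
$$U_n\doteq\frac1n\sum_k(W_k\wedge\sqrt n),\qquad V_n\doteq\frac1n\sum_k(W_k-\sqrt n)^+,\qquad Z_n\doteq\sum_k\rho\Big(\frac{(W_k-\sqrt n)^+}{n}\Big).$$

*Step 1: the LDP for $U_n$.* Lemma 6.2 gives the limiting cumulant generating function of $U_n$ for $\theta<1/2$. For $\theta>1/2$ the limit is infinite, by convexity and $\Lambda'(1/2-)=\infty$. Along subsequences the limit also exists at $\theta=1/2$. Its value there is at least $\Lambda(1/2-)$, so it does not affect the Legendre transform.

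By Lemma 5.3, $I=\infty$ on $(-\infty,0]$, and each $z>0$ equals $\Lambda'(\theta)$ for some $\theta<1/2$. Thus each $z>0$ is an exposed point of $I$ [6, Lemma 2.3.9]. The Gärtner–Ellis theorem gives the LDP for $U_n$ with good rate function $I$.

*Step 2: estimates for long edges.* Lemma 6.1 with $T=0$ gives
$$P(U_n+V_n>M)\le2^ne^{-nM/4}. \tag{6.1}$$
Let $H_n\doteq\{\kappa(\sqrt n)-1\le n^{3/4}\}$. On $H_n^c$ we have $U_n>n^{1/4}$, so $P(H_n^c)$ is superexponentially small. On $H_n$, Lemma 6.1 gives, for fixed $\beta\in(0,1)$ and large $n$,
$$P(V_n\ge v\mid\mathcal F_{\sqrt n})\le e^{-\beta nv}\Big(1-\frac{\beta}{1-n^{-1/4}}\Big)^{-n^{3/4}}=e^{-\beta nv+o(n)}. \tag{6.2}$$

*Step 3: the upper bound.* We first compare $L_n$ with $U_n+Z_n$, term by term in (2.3), on the event $\{U_n+V_n\le M\}$. Given $\varepsilon>0$, choose $\delta$ such that $|\rho(s)-s|\le\varepsilon s$ on $[0,\delta]$.

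The terms with $W_k\le\delta n$ contribute at most $2\varepsilon M$ to the difference. There are at most $M/\delta$ other terms, and each contributes $o(1)$ by uniform continuity of $\rho$ on $[0,M]$. In view of (6.1), $L_n$ and $U_n+Z_n$ are exponentially equivalent.

The pair $(U_n,Z_n)$ is exponentially tight by (6.1). Also, $U_n$ is $\mathcal F_{\sqrt n}$-measurable, and $Z_n\ge u$ implies $V_n\ge K(u)$. For closed $E\subset\mathbb R$, Step 1 and (6.2) with $\beta\uparrow1$ give
$$\limsup_n\frac1n\log P(U_n\in E,\ Z_n\ge u)\le-\inf_EI-K(u).$$
Since $K$ is continuous, covering compact sets by small rectangles gives the large deviation upper bound for $(U_n,Z_n)$ with good rate function $I(y)+K(u)$. Contracting by addition gives the upper bound for $L_n$ and shows that $I_F$ is good.

*Step 4: the lower bound.* Fix $y>0$, an integer $l\ge0$, and $s_1,\dots,s_l>0$. It suffices to show that every neighborhood of $y+\sum_j\rho(s_j)$ contains $L_n$ with probability at least
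$$\exp\Big\{-n\Big(I(y)+\sum_js_j\Big)-o(n)\Big\}.$$
Take $\varepsilon>0$ with $2\varepsilon<s_j$ for all $j$. Set aside $l$ vertices, and call the remaining $n'=n-l$ vertices the bulk. Consider the following three independent events.

1. The complete graph on the bulk satisfies $|U_{n'}-y|<\varepsilon$ and $V_{n'}<\varepsilon$.
2. For each $j$, the least $\omega$-weight between the $j$th special vertex and the bulk lies in $[s_j,s_j+\varepsilon]$.
3. Every $\omega$-weight between special vertices exceeds $\max_js_j+\varepsilon$.

By Steps 1 and 2, the first event has probability at least $e^{-nI(y)-o(n)}$. The second has probability $e^{-n\sum_js_j+O(1)}$. The third has a fixed positive probability.

On the intersection, and for large $n$, every edge of the MST of the bulk has $\omega$-weight less than $2\varepsilon$, and these weights sum to within $2\varepsilon$ of $y$. Kruskal's algorithm first builds this tree and then attaches each special vertex to the bulk. By the properties of $\rho$, the resulting value of $L_n$ lies in the given neighborhood when $\varepsilon$ is small. ∎

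## 7. Proofs of Auxiliary Lemmas

In this section a dot denotes $d/ds$. A prime on a function of $x$ denotes $d/dx$.

### 7.1 Proof of Lemma 5.1

With $q_0\doteq1+\theta/c>0$, equation (5.1) reads
$$q(s)=q_0+\frac\theta c\,\frac{\int_0^s(1-e^{-u})q(u)\,du}{\int_0^se^{-u}q(u)\,du}.$$
Consider continuous functions from $[0,s_1]$ to $[q_0/2,2q_0]$. On this set the quotient is $O(s_1)$, and its Lipschitz constant in the uniform norm is also $O(s_1)$. Both estimates are locally uniform in $(\theta,c)$. For small $s_1$, the contraction theorem gives a unique solution on $[0,s_1]$, continuous in the parameters.

After time $s_1$, the pair $(x,r)$ solves the nonsingular system
$$\dot x=p(1+\theta r/x),\qquad\dot r=1+\theta r/x.$$
As long as $q>0$, (5.1) gives $pr\le x\le cr$, and differentiation gives
$$\dot\tau=\frac{1-pr/x}{x}\in\Big[0,\frac1x\Big],\qquad\frac{d}{ds}\log q=\theta\dot\tau. \tag{7.1}$$
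Since $x$ is increasing, $q$ cannot vanish or explode in finite time. This proves global existence, uniqueness, continuous dependence, and the bound on $\tau$ in (5.2).

Next, $\frac d{ds}(pr)=\dot x-pr$ and $pr=xb\,\dot x$. Regarding $b$ as a function of $x$, we get
$$p(s)r(s)=x(s)-\int_0^{x(s)}u\,b(u)\,du,\qquad b=\frac1{\theta+x/r}. \tag{7.2}$$

We claim that $x(s_2)>\theta^+$ for some $s_2$. This is clear if $\theta\le0$. Suppose that $\theta>0$ and that $x\le\theta$ at all times. Since $b\le1/\theta$, (7.2) gives $pr\ge x/2$. Then $\dot x=p+\theta pr/x\ge\theta/2$, which is a contradiction.

For $s\ge s_2$, (7.1) gives $\frac d{ds}\log q\le\theta^+/x(s_2)<1$. This proves the second bound in (5.2), locally uniformly in the parameters. It follows that $x(\infty)$ is finite and continuous on $\mathcal D$, and that $pr\to0$.

Letting $s\to\infty$ in (7.2) and using $b\ge1/(\theta+c)$, we obtain $x(\infty)\le2(\theta+c)$. On the other hand, $r/x\le e/c$ for $s\le1$, so $x(\infty)\ge(c-e|\theta|)/2$. These two bounds and the intermediate value theorem prove the last assertion. ∎

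### 7.2 Proof of Lemma 5.2

Write $A=A_\theta$. We have $A'=1/p=e^s/c$ and $A''=(A')^2/q$. Thus $A$ is convex and solves (1.1).

Since $x(s)\to1$ and $\theta<1/2$, (7.1) gives $q+r\le Ce^{\gamma s}$ for some $\gamma<1/2$. Hence
$$\int_0^1A\,dx=\int_0^\infty rpq\,ds<\infty.$$
By (5.2) and $q=e^{\theta\tau}$, the quantities $1+s$ and $1+|\log(1-x(s))|$ are comparable. In particular $\log A'$ and $\tau$ are integrable in $x$. So $A\in\mathcal K$ and $J_\theta(A)$ is finite.

Let $B\in\mathcal B$ and $\eta\doteq\log(B/A)$. By (7.2), $(pA)'=1-xb$. Therefore, almost everywhere,
$$\log B'-\log A'=\eta+\log(1+pA\eta')\le\eta+pA\eta'=(pA\eta)'+xb\eta. \tag{7.3}$$

We now check the boundary terms. Jensen's inequality gives
$$x\log B(x)\ge x\log x+\int_0^x\log B',$$
and $B$ is bounded near $0$. Hence $x\eta(x)\to0$ as $x\downarrow0$, while $pA\le x$. Near $1$ we have $|\eta|\le C(1+s)$ and $pA\le Ce^{-\delta s}$. Thus $pA\eta$ vanishes at both ends. Since $xb\,dx=pr\,ds$, the same bounds show that $xb\eta$ is integrable. Integrating (7.3) proves (5.3).

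Finally, the derivative of $u\mapsto b\log u-t_\theta(u)$ has the sign of $b-u/(1+\theta u)$. So this function has its unique maximum at $u=A(x)/x$. It follows that
$$b\eta\le t_\theta(B/x)-t_\theta(A/x),$$
with equality only where $B=A$. Combining this with (5.3) completes the proof. ∎

### 7.3 Proof of Lemma 5.3

By Lemma 5.2, the value $c(\theta)=1/A_\theta'(0)$ in Construction 1 is unique. It is locally confined to a compact set, and $x(\infty)$ is continuous on $\mathcal D$. Hence $c(\theta)$ is continuous.

Fix $\theta$ and the corresponding function $\tau$. For $\vartheta<1/2$ let $B_\vartheta(x)\doteq x\,a_\vartheta(\tau(x))$, so that $B_\theta=A_\theta$. Then
$$J_\vartheta(B_\vartheta)=\int_0^1\Big[\log\Big(\int_0^{\tau}e^{\vartheta u}du+x\tau'e^{\vartheta\tau}\Big)-x\tau\Big]dx. \tag{7.4}$$
The logarithm here is the log-Laplace transform of a positive measure on $[0,\tau(x)]$. It is therefore convex in $\vartheta$, with derivative in $[0,\tau(x)]$. Since $\tau\le C(1+|\log(1-x)|)$, we have $B_\vartheta\in\mathcal B$, and we may differentiate under the integral. Lemma 5.2 now gives
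$$\Lambda(\vartheta)\ge J_\vartheta(B_\vartheta)\ge\Lambda(\theta)+(\vartheta-\theta)m(\theta),$$
where $m(\theta)$ is the derivative of (7.4) at $\vartheta=\theta$.

Put $\alpha\doteq\int_0^\tau ue^{\theta u}du$, and note that $x\alpha\le\tau r$. Integration by parts gives
$$m(\theta)=\int_0^1p\,(x\alpha)'\,dx=\int_0^\infty px\alpha\,ds>0. \tag{7.5}$$
By (5.2) and dominated convergence, $m$ is continuous. Thus $\Lambda$ is convex and has a continuous selection of subgradients. It is therefore continuously differentiable, with $\Lambda'=m$.

At $\theta=0$, direct computation gives $\Lambda(0)=0$ and
$$m(0)=\frac12\int_0^\infty\frac{s^2}{e^s-1}\,ds=\zeta(3).$$

By (7.2), $\int_0^\infty pr\,ds=\int_0^1xb\,dx=1$. Since $\theta\alpha=\tau q-r/x$, formula (7.5) gives (2.2).

Since $e^{-\theta\tau}=1-\theta b$, we also have $\int_0^12xe^{-\theta\tau}dx=1-2\theta$. Jensen's inequality gives
$$2\theta\int_0^1x\tau\,dx\ge-\log(1-2\theta).$$
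By (2.2), $m(\theta)\to\infty$ as $\theta\uparrow1/2$.

For $\theta<0$ we have $A_\theta(1-)\le1/|\theta|$, so Jensen's inequality gives $\Lambda(\theta)\le-\log|\theta|$. For any $\varepsilon>0$, the test function $A(x)=xa_\theta(\varepsilon)$ gives
$$\Lambda(\theta)\ge-\log|\theta|+\log(1-e^{\theta\varepsilon})-\varepsilon/2.$$
Hence $\Lambda(\theta)+\log|\theta|\to0$ as $\theta\to-\infty$. By convexity, $0<m(\theta)\le\Lambda(\theta)/\theta\to0$. Thus the range of $m$ is $(0,\infty)$. ∎

### 7.4 Proof of Lemma 5.4

Write $a^T,t^T,J^T$ for the objects associated with $\varphi(u)=\theta(u\wedge T)$.

Suppose $\theta\ge0$. Then $t_\theta(\lambda)\le t^T(\lambda)\le\lambda$ and $t^T\to t_\theta$ pointwise. Hence $\Lambda_T(\theta)\le\Lambda(\theta)$. Since $A_\theta$ is integrable, dominated convergence gives $J^T(A_\theta)\to\Lambda(\theta)$.

Suppose $\theta<0$. Then $t^T\le t_\theta$, so $\Lambda_T(\theta)\ge\Lambda(\theta)$. By (5.3),
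$$\Lambda_T(\theta)-\Lambda(\theta)\le\int_0^1x\,e_T(x)\,dx,\qquad e_T\doteq\sup_{u>0}\Big\{b\log\frac{a^T(u)}{a_\theta(\tau)}-u+\tau\Big\}.$$
The expression in braces is concave in $u$. If $\tau(x)\le T$, it is stationary at $u=\tau(x)$, so $e_T(x)=0$.

Now take $T$ so large that $e^{\theta T}\le a_\theta(T)$. If $\tau(x)>T$, then
$$a^T(u)\le a_\theta(T)+e^{\theta T}u\le a_\theta(\tau)(1+u),$$
and so $e_T\le b\log(1+b)+\tau$. This bound is integrable against $x\,dx$, because $\log(1+b)\le C(1+s)$ and $xb\,dx=pr\,ds$. Its integral over $\{\tau>T\}$ therefore tends to zero. ∎

## 8. Proof of Proposition 2.4

The statement on finiteness follows from Lemma 5.3. For $z>0$ choose $\theta_z$ with $\Lambda'(\theta_z)=z$, so that $I(z)=\theta_zz-\Lambda(\theta_z)$.

**(a)** As $z\downarrow0$ we have $\theta_z\to-\infty$. By Lemma 5.3,
$$I(z)\le\sup_{\theta<0}\{\theta z+\log|\theta|\}+o(1)=-1-\log z+o(1).$$
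The choice $\theta=-1/z$ in the definition of $I$ gives the matching lower bound.

**(b)** It suffices to show that $m=\Lambda'$ has derivative $\sigma^2$ at $0$. Put $h\doteq r/x$, $\tilde x\doteq x/c$ and $x_0(s)\doteq1-e^{-s}$. By (5.1),
$$r=s+\theta\int_0^sh\,du,\qquad\tilde x=x_0+\theta\int_0^se^{-u}h\,du.$$
Since $\alpha=\int_0^ht_\theta(u)\,du$, formula (7.5) becomes
$$m(\theta)=\int_0^\infty e^{-s}\Big[\frac{r^2}{2\tilde x}+cx\int_0^h(t_\theta(u)-u)\,du\Big]ds.$$

As $\theta\to0$ we have $c\to1$ and $h\to s/x_0$. For small $|\theta|$, (7.1) shows that $q$, $1/q$ and $h$ are at most $Ce^{s/10}$. Also, for $u\le h$,
$$|t_\theta(u)-u|\le|\theta|u^2\max(1,1/q).$$
The difference quotients of the bracket at $\theta=0$ are therefore bounded by $Ce^{s/2}$, and we may differentiate under the integral.

Let $x_1(s)\doteq\int_0^su(e^u-1)^{-1}du$. The derivatives of $\tilde x$ and $r$ at $\theta=0$ are $x_1$ and $s^2/2+x_1$, respectively. Thus
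$$m'(0)=\int_0^\infty\Big[\frac{s(s^2/2+x_1)}{e^s-1}-\Big(\frac{s^2x_1}{2}+\frac{s^3}{6}\Big)\frac{e^s}{(e^s-1)^2}\Big]ds.$$
After integrating the second term by parts, the terms containing $x_1$ cancel, and
$$m'(0)=\frac12\int_0^\infty\Big[\frac{s^3}{e^s-1}-\frac{s^3}{(e^s-1)^2}-\frac{s^2}{e^s-1}\Big]ds.$$
This equals $3\zeta(4)-3(\zeta(3)-\zeta(4))-\zeta(3)=\sigma^2$.

**(c)** We have
$$-\Lambda(1/2-)\le I(z)-z/2\le-\Lambda(\theta_z),$$
and $\theta_z\to1/2$ as $z\to\infty$. It remains to show that $\Lambda(1/2-)=1/2+\log2$.

By (7.4) and an integration by parts, for every $\theta<1/2$,
$$\Lambda(\theta)\le\int_0^1\big[\log(2+x\tau')+(\tfrac12-x)\tau\big]dx=\int_0^1\big[\log(2+x\tau')-\tfrac12(1-x)x\tau'\big]dx.$$
The last integrand is largest when $\tau'=2/(1-x)$, and the integral then equals $1/2+\log2$.

For the reverse inequality, apply Lemma 5.2 to $B(x)=xa_\theta(\tau_N(x))$, where $\tau_N(x)\doteq N-2\log(1-x)$. Letting $\theta\uparrow1/2$ gives
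$$\Lambda(1/2-)\ge\int_0^1\Big[\log\Big(\frac2{1-x}-2e^{-\tau_N(x)/2}\Big)-x\Big]dx.$$
The right side tends to $1/2+\log2$ as $N\to\infty$. ∎
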